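\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title{Global well-posedness of the periodic mass-critical\\ generalized KdV equation in $H^{1/2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the mass-critical generalized Korteweg--de Vries equation on the circle,
\[
u_t+u_{xxx}=\mu\,(u^5)_x,\qquad x\in\T,\ t\in\R,\quad \mu=\pm1 .
\]
We prove that it is globally well-posed in $H^s(\T)$ for every $s\ge\frac12$. The data are arbitrary in the defocusing case and have mass below that of the ground state in the focusing case. This covers the whole range of the local theory of Colliander, Keel, Staffilani, Takaoka and Tao, endpoint included, and improves the range $s>\frac59$ of Bao and Wu. The proof follows a strategy used by Wang and Yang for the Majda--Biello system. The energy in the $I$-method is corrected only in part, so that no singular multiplier appears, and the uncorrected terms are controlled through the sparsity of nearly resonant frequencies. Here the sparsity comes from a count of lattice points near a cubic curve.
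\end{abstract}

\noindent{\small 2020 Mathematics Subject Classification: 35Q53, 11P21.\\
Key words: generalized KdV equation; global well-posedness; $I$-method; lattice points.}

\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{gkdv}
\left\{\begin{aligned}
&u_t+u_{xxx}=\mu\,(u^5)_x,\\
&u|_{t=0}=u_0\in H^s(\T),
\end{aligned}\right.
\qquad (x,t)\in\T\times\R,
\end{equation}
where $\T=\R/2\pi\Z$ and $u$ is real-valued. The equation is defocusing for $\mu=1$ and focusing for $\mu=-1$. Smooth solutions conserve
\begin{equation}\label{cons}
\int_\T u^2\,dx\qquad\text{and}\qquad \int_\T\Big(\frac12u_x^2+\frac\mu6u^6\Big)dx .
\end{equation}
In the focusing case these quantities control the $H^1$ norm when $\|u_0\|_{L^2(\T)}<\|Q\|_{L^2(\R)}$, where $Q(x)=3^{1/4}\cosh^{-1/2}(2x)$ is the ground state.

On the real line the scaling of the equation preserves the $L^2$ norm. Kenig, Ponce and Vega \cite{KPV} proved local well-posedness in $L^2(\R)$, and Dodson \cite{Dodson} proved that defocusing $L^2(\R)$ solutions are global. Miao, Shao, Wu and Xu \cite{MSWX} used the $I$-method with a resonant decomposition to treat the focusing equation below the ground state mass for $s>6/13$.

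On the circle there is no local smoothing, and more regularity is needed. Bourgain \cite{Bourgain} began the low regularity theory, and Staffilani \cite{Staffilani} proved local well-posedness for $s\ge1$. Together with \eqref{cons}, this gives global solutions in that range. Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT04} proved local well-posedness for $s\ge1/2$, for all polynomial nonlinearities. They also applied the $I$-method \cite{CKSTT03} to obtain global solutions below $H^1$, for instance for $s>5/6$ when the nonlinearity is quartic. Bao and Wu \cite{BaoWu} combined a resonant decomposition with a bilinear Strichartz estimate. They reached $s\ge1/2$ for the quartic equation and
\[
s>\frac59
\]
for \eqref{gkdv}. To our knowledge, global existence for \eqref{gkdv} has remained open for $1/2\le s\le5/9$. The following theorem settles this question.

\begin{theorem}\label{main}
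Let $s\ge\frac12$. If $\mu=1$, then \eqref{gkdv} is globally well-posed in $H^s(\T)$. If $\mu=-1$, the same holds for data with $\|u_0\|_{L^2(\T)}<\|Q\|_{L^2(\R)}$. In both cases, if $\frac12<s<1$, then
\begin{equation}\label{growth}
\|u(t)\|_{H^s}\le C(1+|t|)^{\frac{2-2s}{2s-1}},
\end{equation}
where $C$ depends on $s$, $\|u_0\|_{L^2}$ and $\|u_0\|_{H^s}$.
\end{theorem}

The solutions in Theorem~\ref{main} are those of \cite{CKSTT04}, and the range of $s$ is the same as in that local theory. Since the case $s\ge1$ is known, we assume $\frac12\le s<1$ from now on.

Let us describe the proof. Its plan comes from the work of Wang and Yang \cite{WY}, who closed the gap between the local and global theories of the periodic Majda--Biello system. They avoid a singular energy correction by performing only part of it, and they estimate the remaining terms by using that nearly resonant frequencies are sparse in the lattice. Partial corrections appear earlier in \cite{CKSTT08,MSWX,BaoWu}.

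Let $I$ be the usual smoothing operator, equal to the identity on frequencies up to $N$. The derivative of $\|\partial_xIu\|_{L^2}^2$ is a sextilinear form. Its multiplier cannot be divided by the resonance function $\Omega=n_1^3+\dots+n_6^3$, because it does not vanish when $\Omega$ does. We therefore merge the three smallest frequencies and cancel only the resulting four-wave interaction, for which the quotient is bounded. For the corrected energy $E^{(2)}$ we show that
\begin{equation}\label{introac}
\sup_{0\le t\le T}\|\partial_xIu\|_{L^2}^2\le\eps^2N
\quad\Longrightarrow\quad
|E^{(2)}(T)-E^{(2)}(0)|\lesssim \eps^3N(1+T).
\end{equation}
There is no logarithmic loss in \eqref{introac}. This is what gives the endpoint, since $\|\partial_xIu_0\|_{L^2}^2=o(N)$ for each fixed $u_0\in H^{1/2}$.

The worst uncorrected interaction has five frequencies of size $N$ and one of size at most $N^{1/2}$. We show that these modes are superpositions of free waves on time intervals of length $N^{-3/2}$. The problem then reduces to an inequality
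\[
\sum_{\substack{n_1+\dots+n_6=0\\ |\Omega-\tau|\le N^{3/2}}}\ \prod_{j=1}^6b_j(n_j)\le\mathcal C\prod_{j=1}^6\|b_j\|_{\ell^2},
\]
which is needed with $\mathcal C\lesssim N^{1/2}$. Two bilinear estimates and Bernstein's inequality give only $N^{3/4}$. We group the frequencies into two triples. Each triple corresponds to a lattice point close to a cubic curve, and a theorem of Branton and Sargos \cite{BS} shows that such points are rare. This yields $\mathcal C\lesssim N^{23/48}$, and it takes the place of the Diophantine input in \cite{WY}. Frequency-dependent time intervals are used here in the spirit of Koch and Tzvetkov \cite{KT}. Short-time estimates and lattice point counts have been combined with the $I$-method for the periodic quintic Schr\"odinger equation by Schippa \cite{Schippa} and McConnell \cite{McC}.

Section~\ref{sec:pre} fixes the notation and states the results that we quote. The modified energies are defined in Section~\ref{sec:en}. Section~\ref{sec:gwp} derives Theorem~\ref{main} from a sextilinear and a decilinear estimate, which are proved in Sections~\ref{sec:six} and~\ref{sec:ten}.

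\section{Preliminaries}\label{sec:pre}

\subsection{Notations}

We write $f(x)=\sum_n\widehat f(n)e^{inx}$ and $\|f\|_p=\|f\|_{L^p(\T)}$. The Airy group is given by $S(t)e^{inx}=e^{i(nx+n^3t)}$. For $\vec n\in\Z^q$ let
\[
\Sigma(\vec n)=n_1+\dots+n_q,\qquad \Omega(\vec n)=n_1^3+\dots+n_q^3 .
\]
Set $\Gamma_q=\{\vec n\in\Z^q:\Sigma(\vec n)=0\}$, and let $\Gamma_q^*$ be the part of $\Gamma_q$ where $|n_1|\ge\dots\ge|n_q|$. We use the forms
\[
\Lambda_q(M;f_1,\dots,f_q)=2\pi\sum_{\vec n\in\Gamma_q}M(\vec n)\prod_{j=1}^q\widehat f_j(n_j),
\qquad \Lambda_q(M)=\Lambda_q(M;u,\dots,u).
\]

Throughout the paper $\lambda$ is a large power of $2$, and
\[
N=\lambda^2 .
\]
Fix a smooth even function $\varphi$, nonincreasing in $|\xi|$, equal to $1$ for $|\xi|\le1$ and to $|\xi|^{s-1}$ for $|\xi|\ge2$. Let $m(\xi)=\varphi(\xi/N)$ and $\widehat{If}=m\widehat f$. Since $s\ge1/2$,
\begin{equation}\label{mono}
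|\xi|\,m(\xi)^2\lesssim|\xi'|\,m(\xi')^2\qquad\text{for }|\xi|\le|\xi'| .
\end{equation}

The letters $L,L',L'',L_j$ range over $\{\lambda,2\lambda,4\lambda,\dots\}$. The frequency blocks are
\[
\mathcal B_\lambda=\{n\in\Z:|n|\le\lambda\},\qquad
\mathcal B_L=\{n\in\Z:L/2<|n|\le L\}\quad(L>\lambda).
\]
Let $P_L$ be the projection onto $\mathcal B_L$, and write $u_L=P_Lu$ and $u_{\le L}=\sum_{L'\le L}u_{L'}$. Put
\[
c_L=\frac{\lambda}{L\,m(L)},\qquad \rho_L=\log(e+L/N).
\]
It follows from \eqref{mono} that
\begin{equation}\label{cL}
c_{L'}\lesssim\Big(\frac L{L'}\Big)^{1/2}c_L\ \ \text{if }L'\gtrsim L,\qquad
c_L\lesssim\Big(\frac\lambda L\Big)^{1/2},\qquad
Lc_L^2\lesssim1+\frac NL .
\end{equation}
Implicit constants may depend on $s$ and on the number $A$ in \eqref{H} below. They never depend on $\lambda$, $\eps$, $T$ or the frequencies.

\subsection{Basic estimates}

We start with the local theory.

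\begin{lemma}[\cite{CKSTT04}; see also \cite{Staffilani}]\label{lem:lwp}
For $s\ge1/2$ and $u_0\in H^s(\T)$, the problem \eqref{gkdv} has a solution $u\in C([-T_0,T_0];H^s)$, where $T_0>0$ depends only on $s$ and on a bound for $\|u_0\|_{H^s}$. The solution is unique in the resolution space of \cite{CKSTT04}, depends continuously on $u_0$, and is smooth if $u_0$ is smooth.
\end{lemma}

\begin{lemma}\label{lem:GN}
For $v\in H^1(\T)$ and $\delta>0$,
\[
\frac16\int_\T v^6\,dx\le\frac{(1+\delta)^2}2\,\frac{\|v\|_2^4}{\|Q\|_{L^2(\R)}^4}\Big(\|v_x\|_2^2+\delta^{-1}\|v\|_2^2\Big).
\]
\end{lemma}

\begin{proof}
Weinstein's inequality \cite{Weinstein} states that
$\frac16\|f\|_{L^6}^6\le\frac12\|Q\|_{L^2}^{-4}\|f\|_{L^2}^4\|f'\|_{L^2}^2$ for $f\in H^1(\R)$. Choose $x_0$ with $|v(x_0)|^2\le\|v\|_2^2/2\pi$. Apply the inequality to the function that equals $v$ on $[x_0,x_0+2\pi]$, tends linearly to zero on the two adjacent intervals of length $\delta$, and vanishes elsewhere.
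\end{proof}

By these two lemmas and \eqref{cons}, smooth data satisfying the hypothesis of Theorem~\ref{main} have global smooth solutions.

The next result is due to Branton and Sargos \cite{BS}; see also \cite[Chapter~5]{Bordelles}. It is usually stated for $\delta<1/4$, and it is trivial for larger $\delta$.

\begin{lemma}\label{lem:BS}
Let $J$ be an interval of length at most $W$, where $W\ge1$. Let $g\in C^2(J)$ satisfy $\kappa\le|g''|\le C_0\kappa$ for some $\kappa>0$. Then for every $\delta>0$,
\[
\#\{(y,d)\in\Z^2:\ y\in J,\ |d-g(y)|\le\delta\}
\lesssim_{C_0}W\kappa^{1/3}+W\delta+(\delta/\kappa)^{1/2}+1 .
\]
\end{lemma}

Finally, we record the standard relation between counting and $L^2$ estimates. For $K>0$, a finite set $X\subset\Z^q$ and $b:X\to\mathbb C$, define
\[
F_b(x,t)=\sum_{\vec n\in X}b(\vec n)e^{i(x\Sigma(\vec n)+t\Omega(\vec n))},
\qquad
\|F\|_{(K)}^2=K\int_\R\int_\T e^{-K^2t^2}|F|^2\,dx\,dt,
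\]
\[
\mathcal N_K(X)=\sup_{n\in\Z,\ \tau\in\R}\#\{\vec n\in X:\ \Sigma(\vec n)=n,\ |\Omega(\vec n)-\tau|\le K\}.
\]

\begin{lemma}\label{lem:L2}
\begin{itemize}
\item[(a)] $\|F_b\|_{(K)}^2\lesssim\mathcal N_K(X)\|b\|_{\ell^2}^2$.
\item[(b)] If $b$ and $b'$ are nonnegative, then for all $\nu\in\Z$ and $\tau\in\R$,
\[
\sum_{\substack{\Sigma(\vec n)+\Sigma(\vec n')=\nu\\|\Omega(\vec n)+\Omega(\vec n')-\tau|\le K}}b(\vec n)\,b'(\vec n')\lesssim\|F_b\|_{(K)}\|F_{b'}\|_{(K)} .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Expanding the square gives
\[
\|F_b\|_{(K)}^2=2\pi^{3/2}\sum_{\Sigma(\vec n)=\Sigma(\vec k)}b(\vec n)\overline{b(\vec k)}\,e^{-(\Omega(\vec n)-\Omega(\vec k))^2/4K^2},
\]
and (a) follows from Schur's test. For (b), let $B(n,i)$ be the sum of $b$ over the set where $\Sigma=n$ and $iK\le\Omega<(i+1)K$, and define $B'$ in the same way. The identity above shows that $\|B\|_{\ell^2}\lesssim\|F_b\|_{(K)}$, and likewise for $B'$. The constraints in (b) match each index $(n,i)$ with $O(1)$ indices $(n',i')$ and conversely, so the Cauchy--Schwarz inequality applies.
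\end{proof}

\section{Modified energies}\label{sec:en}

In this section $u$ is a smooth solution of \eqref{gkdv}, so that
$\partial_t\widehat u(n)=in^3\widehat u(n)+i\mu n\widehat{u^5}(n)$.

\subsection{First modified energy}

Let $E^{(1)}=\frac12\|\partial_xIu\|_2^2$ and $a(\xi)=\xi^3m(\xi)^2$. The function $a$ is odd, and symmetrization gives
\begin{equation}\label{dE1}
\frac{d}{dt}E^{(1)}=-\frac{i\mu}6\Lambda_6\Big(\sum_{j=1}^6a(n_j)\Big).
\end{equation}
By the definition of $m$ and \eqref{mono},
\begin{equation}\label{abd}
\sup_{|\xi|\le R}|a^{(j)}(\xi)|\lesssim R^{3-j}m(R)^2,\qquad j=0,1,2 .
\end{equation}
A full correction of \eqref{dE1} would have the multiplier $\sum_ja(n_j)/\Omega$, which is singular. For example, take $s=1/2$ and $\vec n=k(1,5,9,-7,-8,0)$ with $k\ge2N$. Then $\Sigma=\Omega=0$, while $\sum_ja(n_j)=-6Nk^2$.

\subsection{Second modified energy}

For four frequencies the corresponding quotient is regular, as is known from the study of the modified KdV equation; see \cite{CHT}. Given $\xi_1,\xi_2,\xi_3\in\R$, set $\xi_4=-\xi_1-\xi_2-\xi_3$ and
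\begin{equation}\label{s4}
\zeta=\frac12(\xi_2+\xi_3,\ \xi_1+\xi_3,\ \xi_1+\xi_2),\qquad
\sigma_4(\xi_1,\xi_2,\xi_3)=\frac1{48}\int_{[-1,1]^3}a'''(r\cdot\zeta)\,dr .
\end{equation}
At the vertices of the cube, $r\cdot\zeta$ takes the values $\pm\xi_1,\dots,\pm\xi_4$. Three integrations give $48\zeta_1\zeta_2\zeta_3\,\sigma_4=-2\sum_{j\le4}a(\xi_j)$. The same computation with $\xi^3$ in place of $a$ gives $48\zeta_1\zeta_2\zeta_3=-2\sum_{j\le4}\xi_j^3$. Hence
\begin{equation}\label{div}
\sum_{j=1}^4a(\xi_j)=\sigma_4(\xi_1,\xi_2,\xi_3)\sum_{j=1}^4\xi_j^3 .
\end{equation}

For $\vec n\in\Gamma_6$, arrange the entries so that $|n_1|\ge\dots\ge|n_6|$ and put
\[
\sigma(\vec n)=\sigma_4(n_1,n_2,n_3).
\]
If there are several such arrangements, we average over them. Thus $\sigma$ is real, even and symmetric. The partially corrected energy is
\begin{equation}\label{E2}
E^{(2)}=E^{(1)}+\frac\mu6\Lambda_6(\sigma).
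\end{equation}
From the equation and \eqref{dE1} we obtain
\begin{equation}\label{dE2}
\frac d{dt}E^{(2)}=-\frac{i\mu}6\Lambda_6(M_6)+i\Lambda_{10}(M_{10}),
\end{equation}
with the symmetric multipliers
\[
M_6=\sum_{j=1}^6a(n_j)-\sigma\,\Omega,\qquad
M_{10}=\binom{10}{5}^{-1}\sum_{|G|=5}n_G\,\sigma\big(n_G,(n_j)_{j\notin G}\big).
\]
Here $G$ runs over the five-element subsets of $\{1,\dots,10\}$, and $n_G=\sum_{j\in G}n_j$.

\subsection{Nonsingularity of the second modified energy}

\begin{lemma}\label{lem:mult}
\begin{itemize}
\item[(a)] On $\Gamma_6^*$ we have $|\sigma|\lesssim m(n_1)^2$, and $\sigma=1$ if $|n_1|\le N/3$.
\item[(b)] On $\Gamma_6^*$ we have $|M_6|\lesssim m(n_3)m(n_4)|n_3n_4n_5|$, and $M_6=0$ if $|n_1|\le N/3$.
\item[(c)] On $\Gamma_{10}^*$ we have $|M_{10}|\lesssim|n_3|$, and $M_{10}=0$ if $|n_1|\le N/15$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take $(\xi_1,\xi_2,\xi_3)=(n_1,n_2,n_3)$ in \eqref{s4}. Then $|r\cdot\zeta|\le3|n_1|$. Since $a'''=6$ on $[-N,N]$, this proves the second assertion. Some component $\zeta_i$ has size comparable to $|n_1|$. Integrating in $r_i$ and using \eqref{abd} with $j=2$ proves the first.

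(b) It is enough to consider one arrangement. With $n'=n_4+n_5+n_6$, the identity \eqref{div} gives
\[
M_6=\big[a(n_4)+a(n_5)+a(n_6)-a(n')\big]-\sigma_4(n_1,n_2,n_3)\big[n_4^3+n_5^3+n_6^3-(n')^3\big].
\]
We have $|n'-n_4|\le2|n_5|$. The mean value theorem, \eqref{abd} and (a) therefore yield $|M_6|\lesssim m(n_4)^2n_4^2|n_5|$. It remains to note that $|n_4|m(n_4)\lesssim|n_3|m(n_3)$. If $|n_1|\le N/3$, then $a(n_j)=n_j^3$ for all $j$ and $\sigma=1$.

(c) If $|n_1|\le N/15$, every value of $\sigma$ in $M_{10}$ equals $1$, and $\sum_Gn_G=0$. If $|n_3|\gtrsim|n_1|$, the bound follows from (a). So assume that $|n_3|\ll|n_1|$.

We first claim that if $\xi_1-\xi$, $\xi_2+\xi$ and $\xi_3$ are all $O(\nu)$, with $\nu\ll|\xi|$, then
\begin{equation}\label{asym}
\sigma_4(\xi_1,\xi_2,\xi_3)=\frac{a'(\xi)}{3\xi^2}+O\Big(\frac\nu{|\xi|}\Big).
\end{equation}
Indeed, $\zeta=(-\xi/2,\xi/2,0)+O(\nu)$. Integration in $r_1$ and $r_2$ gives
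\[
\sigma_4=\frac1{48\zeta_1\zeta_2}\int_{-1}^1\sum_{\pm}\Big[a'\big(\pm(\zeta_1+\zeta_2)+r_3\zeta_3\big)-a'\big(\pm(\zeta_1-\zeta_2)+r_3\zeta_3\big)\Big]dr_3 .
\]
Since $a'$ is even, \eqref{abd} shows that the integral equals $-4a'(\xi)+O(\nu|\xi|)$. Also $48\zeta_1\zeta_2=-12\xi^2+O(\nu|\xi|)$. This proves \eqref{asym}.

Now $n_2=-n_1+O(|n_3|)$. If $G$ contains both or neither of the indices $1,2$, then $|n_G|\lesssim|n_3|$. If $G$ contains exactly one of them, then by \eqref{asym} its term equals $\pm a'(n_1)/(3n_1)+O(|n_3|)$, with the plus sign when $1\in G$. The two signs occur equally often, so the main terms cancel.
\end{proof}

\section{Global well-posedness of \eqref{gkdv}}\label{sec:gwp}

Until Section~\ref{sec:iter}, $u$ is a smooth solution on $[0,T]$ such that
\begin{equation}\label{H}
\|u(t)\|_2\le A,\qquad \|\partial_xIu(t)\|_2\le\eps\lambda\qquad(0\le t\le T),
\end{equation}
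where $\lambda^{-1}\le\eps\le1$.

\subsection{Approximation by free waves on short time intervals}

At each time, \eqref{H} implies
\begin{equation}\label{basic}
\|u_L\|_2\lesssim c_L,\qquad \|\partial_xu_L\|_2\lesssim\eps Lc_L,\qquad
\sum_{|n|\le L}|\widehat u(n)|\lesssim(\eps\lambda)^{1/2}\rho_L .
\end{equation}
In particular, $\|u_L\|_2\lesssim\eps c_L$ for $L>\lambda$. To obtain the last bound in \eqref{basic}, apply the Cauchy--Schwarz inequality separately on $|n|\le\eps\lambda$, on $\eps\lambda<|n|\le N$, and on each block beyond $N$. By \eqref{cL}, each of these blocks contributes $O(\eps)$.

Next write $u^5=u_\lambda^5+\sum_{L'>\lambda}(u_{\le L'}^5-u_{\le L'/2}^5)$. The term with index $L'$, including $L'=\lambda$, has $L^2$ norm $\lesssim c_{L'}\eps^2N\rho_{L'}^4$. It is annihilated by $P_L$ unless $L'\gtrsim L$. Summing with \eqref{cL}, we get
\begin{equation}\label{crude}
\|P_L(u^5)\|_2\lesssim\eps^2N\rho_L^4c_L .
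\end{equation}

Let $v_L(t)=S(-t)u_L(t)$ for $0\le t\le T$. Extend $v_L$ to $\R$ by its values at $0$ and at $T$. For a function $g:\R\to L^2(\T)$, put
\[
\|g\|_Z=\int_\R\|(\mathcal F_tg)(\theta)\|_2\,d\theta ,
\]
where $\mathcal F_t$ is the Fourier transform in time. Fix $\psi\in C_c^\infty(\R)$ with $\psi=1$ on $[-1,1]$.

\begin{lemma}\label{lem:free}
Let $K\gtrsim\lambda(L+N)$, $t_0\in\R$ and $g(t)=\psi(K(t-t_0))v_L(t)$. Then
\[
\|g\|_Z\lesssim\rho_L^{14}c_L,\qquad\|\partial_xg\|_Z\lesssim\eps\rho_L^{14}Lc_L .
\]
In particular, $\|g\|_Z\lesssim\eps\rho_L^{14}c_L$ if $L>\lambda$.
\end{lemma}

\begin{proof}
Write $\rho=\rho_L$, and set
\[
K_0=LN,\qquad K_1=\lambda(L+N),\qquad
\omega(\delta)=\sup_{|t-t'|\le\delta}\|v_L(t)-v_L(t')\|_2 .
\]
The equation and \eqref{crude} give
\begin{equation}\label{om1}
\omega(\delta)\lesssim\eps\rho^4c_LK_0\delta .
\end{equation}

\textbf{Step 1.} We prove that
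\begin{equation}\label{om2}
\omega(1/K_0)\lesssim\eps\rho^{14}c_LK_1/K_0 .
\end{equation}
If $L\le32\lambda$, then $K_1\gtrsim K_0$, and \eqref{om2} follows from \eqref{om1}. Let $L\ge64\lambda$, and let $J=[t_1,t_2]\subset[0,T]$ have length at most $1/K_0$. By duality it suffices to show that
\begin{equation}\label{dual}
L\Big|\int_J\int_\T w\,u^5\,dx\,dt\Big|\lesssim\eps\rho^{14}c_LK_1/K_0
\end{equation}
whenever $w=S(t)\phi$ with $\phi=P_L\phi$ and $\|\phi\|_2\le1$. Put
\[
U=u_{\le L/32},\qquad V=u-U,\qquad \widetilde u=u_{L/2}+u_L+u_{2L},\qquad \beta=(1+N/L)^{1/2}.
\]
Comparing frequencies, we see that $\int wU^5\,dx=0$ and $\int wVU^4\,dx=\int w\widetilde uU^4\,dx$. The other terms of $(U+V)^5$ are $O(V^2|U|^3+|V|^5)$. Hence
\begin{equation}\label{split}
\Big|\int_J\int_\T w\,u^5\Big|\lesssim
\|U\|_{L^\infty}^2\|wU\|_{L^2}\big(\|\widetilde uU\|_{L^2}+\|V^2\|_{L^2}\big)+K_0^{-1}\sup_J\|V\|_{10}^5,
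\end{equation}
where the norms $L^\infty$ and $L^2$ are taken on $J\times\T$.

For $|n|\ge7L/32$, the function $y\mapsto(n-y)^3+y^3$ has derivative of size $\gtrsim L^2$ on $|y|\le L/32$. Thus $X=\{L/4<|n_1|\le2L,\ |n_2|\le L/32\}$ satisfies $\mathcal N_{K_0}(X)\lesssim1+K_0/L^2=\beta^2$. If $\phi_1$ and $\phi_2$ have frequencies in these two ranges, Lemma~\ref{lem:L2}(a) and a time translation give
\begin{equation}\label{bil}
\|S(t)\phi_1\cdot S(t)\phi_2\|_{L^2(J\times\T)}\lesssim K_0^{-1/2}\beta\,\|\phi_1\|_2\|\phi_2\|_2 .
\end{equation}
On $J$ we have
\[
u_{L'}(t)=S(t)v_{L'}(t_1)+\int_J\mathbf 1_{t'<t}\,S(t)\partial_tv_{L'}(t')\,dt' .
\]
By \eqref{crude}, $\int_J\|\partial_tv_{L'}\|_2\,dt'\lesssim\eps\rho^4c_{L'}$ for $L'\le2L$. Minkowski's inequality, \eqref{bil} and the bound $\sum_{L'}c_{L'}\lesssim1$ now yield
\[
\|wU\|_{L^2}\lesssim K_0^{-1/2}\beta\rho^4,\qquad
\|\widetilde uU\|_{L^2}\lesssim K_0^{-1/2}\beta\,\eps\rho^8c_L .
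\]
Bernstein's inequality and \eqref{cL} give $\|V\|_4\lesssim\eps L^{1/4}c_L$ and $\|V\|_{10}\lesssim\eps L^{2/5}c_L$. Since $L^{1/2}c_L\lesssim\beta$, it follows that
\[
\|V^2\|_{L^2}\lesssim K_0^{-1/2}\beta\,\eps c_L,\qquad \|V\|_{10}^5\lesssim\beta^4\eps c_L .
\]
Finally, $\|U\|_{L^\infty}^2\lesssim\lambda\rho^2$ by \eqref{basic}, and $\beta^2\lesssim\lambda$. So \eqref{split} is $\lesssim K_0^{-1}\eps\rho^{14}c_L\lambda\beta^2$. As $L\lambda\beta^2=K_1$, this proves \eqref{dual}.

\textbf{Step 2.} Combine \eqref{om1} and \eqref{om2} when $\delta\le1/K_0$. For larger $\delta$, subdivide the time interval and use \eqref{om2}. The result is
\begin{equation}\label{om3}
\omega(\delta)\lesssim\eps\rho^{14}c_L\big(K_1\delta+\min\{K_0\delta,\ K_1/K_0\}\big).
\end{equation}
We finish with Bernstein's argument for absolute convergence of Fourier expansions. Let $B=\sup_t\|v_L(t)\|_2$. By the Cauchy--Schwarz inequality and Plancherel's theorem, the region $|\theta|\le K$ contributes $O(B)$ to $\|g\|_Z$. Let $R\in\{K,2K,4K,\dots\}$. On $R\le|\theta|\le2R$ we have $|e^{i\theta/R}-1|\gtrsim1$, so this region contributes
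\[
\lesssim R^{1/2}\|g(\cdot+1/R)-g\|_{L^2(\R\times\T)}
\lesssim\Big(\frac RK\Big)^{1/2}\Big(\frac KRB+\omega(1/R)\Big).
\]
The sum of $R^{1/2}\min\{K_0/R,K_1/K_0\}$ over these $R$ is $O(K_1^{1/2})$, because the terms decay geometrically on both sides of $R=K_0^2/K_1$. Since $K\gtrsim K_1$, \eqref{om3} gives $\|g\|_Z\lesssim B+\eps\rho^{14}c_L$. The same argument applies to $\partial_xg$, with $B$ replaced by $\sup_t\|\partial_xv_L\|_2$ and $\omega$ by $L\omega$. The lemma follows from \eqref{basic}.
\end{proof}

\subsection{Bounds for the correction at a fixed time}

\begin{lemma}\label{lem:fixed}
Assume \eqref{H}. If $\mu=-1$, assume also that $A<\|Q\|_{L^2(\R)}$. There are $\gamma,C_1>0$, depending only on $s$ and $A$, such that on $[0,T]$
\[
\gamma\|\partial_xIu\|_2^2-C_1\le E^{(2)}\le C_1\big(\|\partial_xIu\|_2^2+1\big).
\]
\end{lemma}

\begin{proof}
Let $u^\flat$ be the projection of $u$ onto $|n|\le N/3$. By Lemma~\ref{lem:mult}(a), the difference $\Lambda_6(\sigma)-\int(u^\flat)^6dx$ has a bounded multiplier. On its support the two largest frequencies are comparable and $\gtrsim N$. We estimate these two factors in $\ell^2$ and the other four in $\ell^1$. By \eqref{basic} and \eqref{cL},
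\[
\Big|\Lambda_6(\sigma)-\int_\T(u^\flat)^6dx\Big|\lesssim\sum_{L\gtrsim N}c_L^2N\rho_L^4\lesssim\sum_{L\gtrsim N}\frac NL\rho_L^4\lesssim1 .
\]
Since $\|u^\flat\|_2\le A$ and $\|u^\flat_x\|_2\le\|\partial_xIu\|_2$, both inequalities follow from Lemma~\ref{lem:GN} with $\delta$ small.
\end{proof}

\subsection{Almost conservation of the second modified energy}

The two terms in \eqref{dE2} are handled by the following lemmas, which are proved in Sections~\ref{sec:six} and~\ref{sec:ten}.

\begin{lemma}\label{lem:six}
Under \eqref{H}, $\big|\int_0^T\Lambda_6(M_6)\,dt\big|\lesssim\eps^3N(1+T)$.
\end{lemma}

\begin{lemma}\label{lem:ten}
Under \eqref{H}, $\big|\int_0^T\Lambda_{10}(M_{10})\,dt\big|\lesssim\eps^3N(1+T)$.
\end{lemma}

Integrating \eqref{dE2}, we obtain the almost conservation law.

\begin{prop}\label{prop:ac}
There is $C_2$, depending only on $s$ and $A$, such that \eqref{H} implies
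\[
|E^{(2)}(T)-E^{(2)}(0)|\le C_2\,\eps^3N(1+T).
\]
\end{prop}

\subsection{Global well-posedness}\label{sec:iter}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $u_0\in H^s$ satisfy the hypothesis of the theorem, let $A=\|u_0\|_2$, and fix $T>0$. We may assume that $\gamma\le1\le C_1,C_2$. Set
\[
\eps=\frac{\gamma}{8C_2(1+T)} .
\]
By dominated convergence,
\[
N^{2s-2}\|\partial_xIu_0\|_2^2\lesssim\sum_n\min\Big\{1,\frac{|n|}N\Big\}^{2-2s}|n|^{2s}|\widehat u_0(n)|^2\longrightarrow0
\qquad(N\to\infty).
\]
Since $2-2s\le1$, we can choose $\lambda$ so large that
\begin{equation}\label{choice}
C_1\big(\|\partial_xIu_0\|_2^2+1\big)\le\frac\gamma8\,\eps^2N .
\end{equation}
In particular, $\eps\lambda\ge1$ and $\|\partial_xIu_0\|_2<\eps\lambda/2$.

Let $u^{(k)}$ be the global smooth solution whose datum is the projection of $u_0$ onto $|n|\le k$. This datum also satisfies \eqref{choice}, and $\|u^{(k)}(t)\|_2\le A$ for all $t$. Suppose that $\|\partial_xIu^{(k)}\|_2\le\eps\lambda$ on $[0,t]$ for some $t\le T$. Lemma~\ref{lem:fixed} and Proposition~\ref{prop:ac} then give
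\[
\gamma\|\partial_xIu^{(k)}(t)\|_2^2\le C_1+\frac\gamma8\eps^2N+C_2\eps^3N(1+T)\le\frac{3\gamma}8\eps^2\lambda^2 .
\]
By continuity in $t$, the bound $\|\partial_xIu^{(k)}\|_2\le\eps\lambda$ holds on all of $[0,T]$. Since $|n|m(n)\gtrsim|n|^s$,
\begin{equation}\label{apriori}
\sup_k\sup_{0\le t\le T}\|u^{(k)}(t)\|_{H^s}\lesssim A+\eps\lambda .
\end{equation}

By Lemma~\ref{lem:lwp}, $u^{(k)}$ converges in $H^s$ to the solution $u$ with datum $u_0$, uniformly on compact subintervals of its lifespan. Hence $u$ satisfies the bound in \eqref{apriori} as long as it exists in $[0,T]$. The local existence time depends only on this bound, so $u$ extends to $[0,T]$. Uniqueness and continuous dependence on $[0,T]$ follow by applying Lemma~\ref{lem:lwp} finitely many times. The time $T$ is arbitrary, and the equation is invariant under $(x,t)\mapsto(-x,-t)$. This proves global well-posedness.

If $s>1/2$, then $\|\partial_xIu_0\|_2\lesssim\lambda^{2-2s}\|u_0\|_{H^s}$. Thus \eqref{choice} holds with $\lambda$ comparable to $(1+T)^{1/(2s-1)}$, and \eqref{apriori} gives \eqref{growth}.
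\end{proof}

\section{Sextilinear estimates}\label{sec:six}

\subsection{Trilinear estimates from the sparsity of near resonances}

In this subsection $L\ge L'\ge L''$, $L\gtrsim N$ and $K\sim\lambda L$. We write
\[
L=Nh,\qquad L'=\lambda\ell',\qquad L''=\lambda\ell'',
\]
so that $h\gtrsim1$ and $1\le\ell''\le\ell'\le\lambda h$.

\begin{lemma}\label{lem:count}
Let $X$ be the set of triples $(x,y,z)\in\mathcal B_L\times\mathcal B_{L'}\times\mathcal B_{L''}$ with nonnegative entries.
\begin{itemize}
\item[(a)] In all cases, $\mathcal N_K(X)\lesssim\lambda h^{1/3}(\ell')^{-1/6}(\ell'')^{1/2}$.
\item[(b)] If $L'\le L/4$, then $\mathcal N_K(X)\lesssim\lambda h^{1/2}(\ell')^{-1/2}\ell''$.
\item[(c)] If $L'\ge L/2$, $L''\le L'/4$ and $0<D\le L$, then
\[
\mathcal N_K\big(X\cap\{x-y\ge D\}\big)\lesssim\lambda h^{1/2}(\ell')^{1/12}\ell''\,(\lambda/D)^{1/2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
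Fix $n$ and $\tau$. Call a triple in $X$ a \emph{solution} if
\[
x+y+z=n,\qquad|x^3+y^3+z^3-\tau|\le K .
\]
In (c) we also require $x-y\ge D$. After permuting entries that lie in the same block, we may assume $x\ge y\ge z$; in (c) this is automatic. Let $\mathcal N$ be the number of such solutions. We may assume $\mathcal N>0$, so that $n\sim L$.

Suppose that $L'\le L/4$. For fixed $z$, the sum of cubes has derivative of size $\sim L^2$ in $y$, and $K\lesssim L^2$. Therefore
\begin{equation}\label{triv}
\mathcal N\lesssim L''=\lambda\ell''\qquad\text{if }L'\le L/4 .
\end{equation}
This proves the lemma when $L'=\lambda$. From now on $L'>\lambda$, so that $y\sim L'$.

\textbf{Step 1: the size of $x-z$.} Put $d=x-z$. We have
\[
x^3+y^3+z^3-\frac{n^3}9=\sum_{w=x,y,z}\Big(w-\frac n3\Big)^2\Big(w+\frac{2n}3\Big)\sim Ld^2 .
\]
The left side varies by $O(\lambda L)$ among the solutions. Hence there are two possibilities. Either $d^2\lesssim\lambda$ for all solutions, or there is a number $r$, with $\lambda^{1/2}\le r\lesssim L$, such that $d\sim r$ for all solutions. In the first case all three entries are $n/3+O(\lambda^{1/2})$. Then $L''\ge L/2$ and $\mathcal N\lesssim\lambda\lesssim L^{2/3}$, which is the bound \eqref{high} below. We turn to the second case.

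\textbf{Step 2: the curve.} Since $|3y-n|\le d$, the values of $y$ lie in an interval of length $O(r)$. Suppose that they lie in an interval of length $O(W)$, where $1\le W\lesssim r$. Divide this interval into $O(1)$ intervals $J$ of length at most $\min\{W,c_0r\}$, with $c_0$ small. Fix $J$ and a solution $(x_0,y_0,z_0)$ with $y_0\in J$. Put
\[
p=4(x_0+y_0)(y_0+z_0)(z_0+x_0)\sim L^2L' .
\]
We use the identities
\[
x^3+y^3+z^3=n^3-3(x+y)(y+z)(z+x),\qquad 4(x+y)(y+z)=(n+y)^2-d^2 .
\]
As $z+x=n-y\sim L$, they show that every solution satisfies
\begin{equation}\label{curve}
d^2=G(y)+O(\lambda),\qquad G(y)=(n+y)^2-\frac p{n-y}.
\end{equation}
On $J$ we have $n-y\sim L$ and $G''=2-2p/(n-y)^3=O(1)$. Moreover,
\[
G(y_0)=(x_0-z_0)^2\sim r^2,\qquad G'(y_0)=\frac{2(x_0^2+z_0^2-2y_0^2)}{x_0+z_0}=O(r).
\]
Thus $G\sim r^2$ on $J$ if $c_0$ is small enough. A direct computation gives
\[
2GG''-(G')^2=-\frac p{(n-y)^3}\big[3G+(3y-n)^2\big].
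\]
Consequently, the function $g=\sqrt G$ satisfies
\[
|g''|=\frac{|2GG''-(G')^2|}{4G^{3/2}}\sim\frac{L'}{Lr}\qquad\text{on }J .
\]
By \eqref{curve}, $|d-g(y)|\lesssim\lambda/r$ for every solution with $y\in J$. The pair $(y,d)$ determines the solution, so Lemma~\ref{lem:BS} yields
\begin{equation}\label{gen}
\mathcal N\lesssim W\Big(\frac{L'}{Lr}\Big)^{1/3}+\frac{W\lambda}r+\Big(\frac{\lambda L}{L'}\Big)^{1/2}.
\end{equation}
Taking $W=r$, we obtain
\begin{equation}\label{high}
\mathcal N\lesssim L^{2/3}\qquad\text{if }L''\ge L/2 .
\end{equation}

\textbf{Step 3: the length of the arc.} Let $L''\le L/4$. Then $r\sim L$. Since $\lambda^3\lesssim LL'$, the second term in \eqref{gen} is dominated by the first. Hence
\begin{equation}\label{low}
\mathcal N\lesssim W\Big(\frac{L'}{L^2}\Big)^{1/3}+\Big(\frac{\lambda L}{L'}\Big)^{1/2}.
\end{equation}
Exchanging the roles of $y$ and $z$ in the derivation of \eqref{curve} gives $(x-y)^2=G(z)+O(\lambda)$, where $G$ is formed from any one solution. On $[0,L'']$ we have $|G'|\lesssim L$. So $(x-y)^2$ varies by $O(LL'')$ among the solutions. Since $2y=n-z-(x-y)$, we may take
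\begin{equation}\label{W}
W=(LL'')^{1/2}\ \text{ in general},\qquad W=\min\{(LL'')^{1/2},\,LL''/D\}\ \text{ if }x-y\ge D .
\end{equation}

\textbf{Step 4: conclusion.} If $L'\le L/4$, then $x-y\ge L/4$, and we may take $W\sim L''$. Using $\ell'\le\lambda h$, we get from \eqref{low}
\[
\mathcal N\lesssim\ell''(\ell')^{1/3}h^{-2/3}+\lambda\Big(\frac h{\ell'}\Big)^{1/2}
\le\lambda h^{1/3}(\ell')^{-2/3}\ell''+\lambda\Big(\frac h{\ell'}\Big)^{1/2}.
\]
This implies (b). By \eqref{triv}, the last term may be replaced by its geometric mean with $\lambda\ell''$, namely $\lambda(h/\ell')^{1/4}(\ell'')^{1/2}$. Since $\ell''\le\ell'$, this proves (a) for $L'\le L/4$.

If $L'\ge L/2$, then $\ell'\sim\lambda h$, and \eqref{high}--\eqref{W} give
\[
\mathcal N\lesssim L^{1/6}(L'')^{1/2}\sim\lambda h^{1/3}(\ell')^{-1/6}(\ell'')^{1/2}.
\]
This completes the proof of (a). For (c), note that $W\le(LL'')^{3/4}D^{-1/2}$ by \eqref{W}. Therefore
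\[
\mathcal N\lesssim L^{5/12}(L'')^{3/4}D^{-1/2}+\Big(\frac{\lambda L}D\Big)^{1/2}
=\Big[\lambda^{13/12}h^{5/12}(\ell'')^{3/4}+\lambda h^{1/2}\Big]\Big(\frac\lambda D\Big)^{1/2},
\]
and (c) follows from $\lambda\lesssim\ell'$.
\end{proof}

The restriction to nonnegative frequencies costs nothing in the $L^2$ estimates.

\begin{lemma}\label{lem:tri}
Let $\phi_1,\phi_2,\phi_3$ have frequencies in $\mathcal B_L,\mathcal B_{L'},\mathcal B_{L''}$. Then
\[
\|S(t)\phi_1\cdot S(t)\phi_2\cdot S(t)\phi_3\|_{(K)}^2\lesssim\mathcal N\prod_{j=1}^3\|\phi_j\|_2^2,
\]
where $\mathcal N$ is any applicable right-hand side in Lemma~\ref{lem:count}. In case (c) we assume that $|n_1|-|n_2|\ge D$ whenever $\widehat\phi_1(n_1)\widehat\phi_2(n_2)\neq0$.
\end{lemma}

\begin{proof}
Split each $\phi_j$ into its parts with nonnegative and with negative frequencies. Conjugating a factor does not change the modulus of the product, and $\overline{S(t)\phi}=S(t)\overline\phi$. We may therefore assume that all frequencies are nonnegative. Now apply Lemma~\ref{lem:L2}(a) and Lemma~\ref{lem:count}.
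\end{proof}

\subsection{Reduction to sums over nearly resonant frequencies}

This reduction serves both for $q=6$ and for $q=10$. Call $\vec L=(L_1,\dots,L_q)$ \emph{admissible} if $L_1\ge\dots\ge L_q$ and $L_1\sim L_2\gtrsim N$. For such $\vec L$ write
\[
h=L_1/N,\qquad\ell_j=L_j/\lambda,\qquad K=\lambda L_1 .
\]
Let $\mathcal C_q(\vec L)$ be the least constant such that
\begin{equation}\label{Cq}
\sup_{\tau\in\R}\sum_{\substack{\vec n\in\Gamma_q^*\\|\Omega(\vec n)-\tau|\le K}}\ \prod_{j=1}^qb_j(n_j)\le\mathcal C_q(\vec L)\prod_{j=1}^q\|b_j\|_{\ell^2}
\end{equation}
for all nonnegative sequences $b_j$ supported in $\mathcal B_{L_j}$.

\begin{lemma}\label{lem:red}
Put $B_6=m(L_3)m(L_4)L_4L_5$ and $B_{10}=1$. Under \eqref{H},
\[
\Big|\int_0^T\Lambda_q(M_q)\,dt\Big|\lesssim\eps^3(1+T)\sum_{\vec L\text{ admissible}}\rho_{L_1}^{14q}\,\mathcal C_q(\vec L)\,B_qL_3\prod_{j=1}^qc_{L_j}.
\]
\end{lemma}

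\begin{proof}
By symmetry, we may replace $M_q$ by a multiplier that is supported in $\Gamma_q^*$ and bounded by $q!\,|M_q|$. Decompose each factor into blocks. By Lemma~\ref{lem:mult}, only admissible $\vec L$ occur, and the term with index $\vec L$ has the form
\[
\Lambda_q(M;u_{L_1},u_{L_2},\partial_xu_{L_3},u_{L_4},\dots,u_{L_q}),\qquad|M|\lesssim B_q\mathbf 1_{\Gamma_q^*}.
\]
Choose $\chi\in C_c^\infty(-1,1)$ with $\sum_{k\in\Z}\chi(\cdot-k)=1$. Let $\chi_k(t)=\mathbf 1_{[0,T]}(t)\chi(Kt-k)$. On the support of $\chi_k$ the $j$-th factor equals $S(t)g_j(t)$, where $g_j=\psi(Kt-k)v_{L_j}$ for $j\ne3$ and $g_3=\psi(Kt-k)\partial_xv_{L_3}$. Since $L_1,L_2>\lambda$, Lemma~\ref{lem:free} gives
\begin{equation}\label{prodZ}
\prod_{j=1}^q\|g_j\|_Z\lesssim\eps^3\rho_{L_1}^{14q}L_3\prod_{j=1}^qc_{L_j}.
\end{equation}
Let $b_j(\theta,n)$ be the modulus of the space-time Fourier transform of $g_j$. By Fourier inversion in time, the integral of our term against $\chi_k$ is
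\[
\lesssim B_q\int_{\R^q}\sum_{\vec n\in\Gamma_q^*}\Big|(\mathcal F_t\chi_k)\Big(-\Omega(\vec n)-\sum_j\theta_j\Big)\Big|\prod_{j=1}^qb_j(\theta_j,n_j)\,d\theta .
\]
For fixed $\theta$, divide the values of $\Omega$ into intervals of length $K$, and use \eqref{Cq} on each interval.

There are $O(1+KT)$ nonzero functions $\chi_k$. All but at most four of them satisfy $|\mathcal F_t\chi_k(\tau)|\lesssim K^{-1}(1+|\tau|/K)^{-2}$. Each of these contributes $\lesssim K^{-1}B_q\mathcal C_q\prod_j\|g_j\|_Z$. The remaining ones have bounded variation, and they satisfy $|\mathcal F_t\chi_k(\tau)|\lesssim K^{-1}(1+|\tau|/K)^{-1}$. Since $|\Omega|\lesssim L_1^3$, they obey the same estimate with $K^{-1}\log L_1\lesssim1$ in place of $K^{-1}$. Summing over $k$ and using \eqref{prodZ} completes the proof.
\end{proof}

\subsection{Proof of Lemma \ref{lem:six}}

We claim that for admissible $\vec L$,
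\begin{equation}\label{C6}
\mathcal C_6(\vec L)\lesssim\lambda\,h^{5/12}\,\ell_3^{-1/24}\,\ell_6^{1/2}.
\end{equation}
Normalize $\|b_j\|_{\ell^2}=1$, and let $\widehat\phi_j=b_j$. Apply Lemma~\ref{lem:L2}(b) to the triples $(n_2,n_3,n_5)$ and $(n_1,n_4,n_6)$. By Lemma~\ref{lem:tri} in case (a), the first triple contributes $\mathcal N_1^{1/2}$, where
\[
\mathcal N_1=\lambda h^{1/3}\ell_3^{-1/6}\ell_5^{1/2}.
\]
We show that the second triple contributes $O(\mathcal N_2^{1/2})$, where
\[
\mathcal N_2=\lambda h^{1/2}\ell_4^{1/12}\ell_5^{-1/2}\ell_6 .
\]
Since $\ell_4\le\ell_3$, the product $(\mathcal N_1\mathcal N_2)^{1/2}$ is bounded by the right side of \eqref{C6}.

\textbf{Case 1.} $L_6\ge L_5/2$.

Case (a) of Lemma~\ref{lem:tri} gives the constant $\lambda h^{1/3}\ell_4^{-1/6}\ell_6^{1/2}$. This is $O(\mathcal N_2)$ because $\ell_5\sim\ell_6$.

\textbf{Case 2.} $L_4\le L_1/4$.

Case (b) gives the constant $\lambda h^{1/2}\ell_4^{-1/2}\ell_6$. This is at most $\mathcal N_2$ because $\ell_4\ge\ell_5$.

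\textbf{Case 3.} $L_6\le L_5/4$ and $L_4\ge L_1/2$.

Here we use the constraint $\vec n\in\Gamma_6^*$ before separating the two triples. We have $|n_6|\le|n_5|/2$, so
\[
\tfrac12|n_5|\le|n_1+n_2+n_3+n_4|\le\tfrac32|n_5|\le\tfrac32|n_1| .
\]
Thus $n_1+\dots+n_4$ is at distance at least $|n_5|/2$ from every even multiple of $|n_1|$. On the other hand, it lies within $3(|n_1|-|n_4|)$ of such a multiple, as we see by replacing each $n_j$ with $\operatorname{sgn}(n_j)|n_1|$. Hence
\[
|n_1|-|n_4|\ge|n_5|/6\ge L_5/12 .
\]
Split the sum according to $D\le|n_1|-|n_4|<2D$, where $D=2^iL_5/12\le L_1$ and $i\ge0$. For fixed $D$, partition $[0,\infty)$ into intervals of length $D/4$. The pairs $(|n_1|,|n_4|)$ that occur are covered by products $J\times J'$ of such intervals, with $x-y\ge D/2$ for all $(x,y)\in J\times J'$. Each $J$ has $O(1)$ partners $J'$, and conversely.

Apply Lemma~\ref{lem:L2}(b) and case (c) of Lemma~\ref{lem:tri} to each pair $(J,J')$, with $b_1$ and $b_4$ restricted to $|n_1|\in J$ and $|n_4|\in J'$. Then sum over the pairs by the Cauchy--Schwarz inequality. For this value of $D$, the second triple contributes
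\[
\lesssim\Big(\lambda h^{1/2}\ell_4^{1/12}\ell_6(\lambda/D)^{1/2}\Big)^{1/2}\sim2^{-i/4}\mathcal N_2^{1/2}.
\]
Summing over $i$ finishes the proof of \eqref{C6}.

\medskip
It remains to sum over $\vec L$. By \eqref{cL}, for admissible $\vec L$ and $j\ge3$,
\begin{equation}\label{weights}
c_{L_1}c_{L_2}\lesssim\lambda^{-2}h^{-1},\qquad L_jc_{L_j}\lesssim\lambda h^{1/2},\qquad c_{L_j}\lesssim\ell_j^{-1/2}.
\end{equation}
Also $m(L_j)L_jc_{L_j}=\lambda$. Therefore
\[
B_6L_3\prod_{j=1}^6c_{L_j}=c_{L_1}c_{L_2}\cdot\lambda^2\cdot L_5c_{L_5}\cdot c_{L_6}\lesssim\lambda h^{-1/2}\ell_6^{-1/2}.
\]
Given $L_1$ and $L_3$, there are $O(\log^3(2\ell_3))$ choices for the other blocks. Lemma~\ref{lem:red} and \eqref{C6} now give
\[
\Big|\int_0^T\Lambda_6(M_6)\,dt\Big|\lesssim\eps^3N(1+T)\sum_{h\gtrsim1}\frac{\log^{84}(e+h)}{h^{1/12}}\sum_{\ell_3\ge1}\frac{\log^3(2\ell_3)}{\ell_3^{1/24}} .
\]
Both sums run over powers of $2$ and converge. This proves Lemma~\ref{lem:six}.\qed

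\section{Decilinear estimates}\label{sec:ten}

\begin{proof}[Proof of Lemma~\ref{lem:ten}]
Consider \eqref{Cq} with $q=10$, and fix $n_7,\dots,n_{10}$. This only shifts the prescribed values of $\Sigma$ and $\Omega$ for the other six frequencies. We apply Lemma~\ref{lem:L2}(b) to the triples $(n_2,n_3,n_5)$ and $(n_1,n_4,n_6)$, and case (a) of Lemma~\ref{lem:tri} to each of them. The sum over these six frequencies is then
\[
\lesssim\lambda h^{1/3}(\ell_3\ell_4)^{-1/12}(\ell_5\ell_6)^{1/4}\prod_{j=1}^6\|b_j\|_{\ell^2}.
\]
For $j\ge7$ we use $\|b_j\|_{\ell^1}\lesssim(\lambda\ell_j)^{1/2}\|b_j\|_{\ell^2}$. It follows that
\[
\mathcal C_{10}(\vec L)\lesssim\lambda^3h^{1/3}\ell_3^{-1/12}\prod_{j=4}^{10}\ell_j^{1/2}.
\]
By \eqref{weights},
\[
B_{10}L_3\prod_{j=1}^{10}c_{L_j}\lesssim\lambda^{-1}h^{-1/2}\prod_{j=4}^{10}\ell_j^{-1/2}.
\]
Given $L_1$ and $L_3$, there are $O(\log^7(2\ell_3))$ choices for the other blocks. Lemma~\ref{lem:red} therefore yields
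\[
\Big|\int_0^T\Lambda_{10}(M_{10})\,dt\Big|\lesssim\eps^3N(1+T)\sum_{h\gtrsim1}\frac{\log^{140}(e+h)}{h^{1/6}}\sum_{\ell_3\ge1}\frac{\log^7(2\ell_3)}{\ell_3^{1/12}}
\lesssim\eps^3N(1+T).
\]
This proves Lemma~\ref{lem:ten}, and with it Proposition~\ref{prop:ac} and Theorem~\ref{main}.
\end{proof}

\end{document}
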